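# Sobolev homeomorphisms and $PU(r)$-invariants for elliptic surfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Elliptic surfaces have long been the testing ground for the difference between homeomorphism and diffeomorphism in dimension four. The deformation type of a relatively minimal simply connected elliptic surface is given by $p_g$ and the coprime multiplicities $1\le m_1\le m_2$ of its multiple fibers, except that the surfaces with $p_g=0$ and $m_1=1$ are rational and form one type. By Freedman's theorem, a homeomorphism remembers at most the parity of $m_1m_2$. Friedman [10] proved that a diffeomorphism remembers the deformation type. We show that much less than a diffeomorphism is needed.

**Theorem.** *Let $S$ and $S'$ be relatively minimal simply connected elliptic surfaces with multiplicities $m_1\le m_2$ and $m_1'\le m_2'$. Let $\tilde S$ and $\tilde S'$ be blowups at $l$ and $l'$ points. Suppose that $\psi:\tilde S\to\tilde S'$ is a homeomorphism of Sobolev class $W^{1,4}$; no regularity is assumed of $\psi^{-1}$. Then $l=l'$ and $p_g(S)=p_g(S')$, and:*

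*(i) If $p_g>0$, then $m_1=m_1'$ and $m_2=m_2'$.*

*(ii) If $p_g=0$ and $\psi^*$ takes the fiber class to a rational multiple of the fiber class, then either both surfaces are rational or $m_1=m_1'$ and $m_2=m_2'$.*

*In both cases $\tilde S$ and $\tilde S'$ are deformation equivalent.*

The theorem applies in particular to Lipschitz and $C^1$ homeomorphisms. For nontrivial finite cyclic fundamental group it holds with no condition on $p_g$ or on the fiber class (Corollary 6.5). The condition in (ii) is automatic for diffeomorphisms of nonrational surfaces [11], a fact also used in [10]. We have not been able to remove it for $W^{1,4}$ homeomorphisms.

The two closest earlier results are the following.

**Theorem 1.1 [10].** *Diffeomorphic blowups of simply connected elliptic surfaces are deformation equivalent.*

This completed work of Friedman–Morgan [11], [12], Bauer and Morgan–O'Grady. Morgan and Mrowka [21] treated $p_g>0$ independently, and Seiberg–Witten theory later gave shorter proofs [5], [13].

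**Theorem 1.2 [9].** *There are homeomorphic smooth closed $4$-manifolds which are not quasiconformally equivalent.*

Donaldson and Sullivan prove this by extending Yang–Mills theory to quasiconformal manifolds; see [23] for an application to complex surfaces. A quasiconformal map and its inverse both lie in $W^{1,p}$ for some $p>4$, and the transported instanton equation is uniformly elliptic. For our maps the Jacobian may vanish on a set of positive measure, so there is no elliptic equation to transport. We compare smooth moduli spaces on the two manifolds instead.

Let $E$ be a Hermitian bundle of rank $r$ on a closed oriented simply connected Riemannian $4$-manifold $(Y,g)$. An *instanton* on $E$ is an anti-self-dual connection on the associated $PU(r)$-bundle. Write $M(E,g)$ for the moduli space, and $\mu$ for slant product with $\frac1{2r}c_2$ of the universal endomorphism bundle. Call $(E,g)$ *admissible* if all its instantons are irreducible and no bundle with the same rank and $c_1$ but smaller $c_2$ has an instanton. Then $M(E,g)$ is compact. Let $\|\kappa\|_g$ denote the $L^2$ norm of the harmonic representative of a class $\kappa$.

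**Theorem 1.3.** *Let $\psi:X\to Y$ be an orientation-preserving $W^{1,4}$ homeomorphism of closed simply connected smooth $4$-manifolds, used to identify their homology. Let $(E,g)$ be admissible, and let $z_1,\dots,z_n\in\operatorname{Sym}^*H_2(Y;\mathbb Q)$ satisfy $\mu(z_i)=0$ in the Čech cohomology of $M(E,g)$. Then $X$ has a smooth metric $g'$ such that $(\psi^*E,g')$ is admissible and $\mu(z_i)=0$ on $M(\psi^*E,g')$. The latter space is empty if $M(E,g)$ is. Given $\kappa\in H^2(Y)$ and $c>\|\kappa\|_g$, we can also arrange that $\|\psi^*\kappa\|_{g'}<c$.*

Compactness is essential to the proof. To have enough compact moduli spaces we let the rank grow while keeping the dimension fixed. Let $f$ be the fiber class of $S$, let $F_i=f/m_i$, and let $\chi=p_g+1$. Put $\beta(n)=\bar n(r-\bar n)$, where $\bar n\in[0,r)$ is the residue of $n$ mod $r$.

**Theorem 1.4.** *Let $S$ be nodal and algebraic, with smooth reduced multiple fibers. Let $w$ be a divisor class and $a$ an integer with $a\,(w\cdot f)\equiv-1 \bmod r$. Let $M$ be a moduli space of rank $r$ bundles with $c_1=w$, stable for a suitable polarization, of expected complex dimension two. Then for all $\alpha\in H_2(S)$,*
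$$\int_M\mu(\alpha)^2=\alpha^2+\chi\,\beta(a)(f\cdot\alpha)^2-\beta(am_1)(F_1\cdot\alpha)^2-\beta(am_2)(F_2\cdot\alpha)^2 .$$

There are three checks on this formula. For $r=2$ it is [10, I, Theorem 1.5(i)]. For a $K3$ surface it reduces to $\alpha^2$. For a rational surface it is independent of $m_2$. Higher rank invariants were predicted in [20], defined in [16], and computed in [7] for rank three without multiple fibers.

Section 2 defines parallel transport along generic paths of $Y$ for a connection on $X$. Section 3 uses it to approximate instantons on $X$ by instantons on $Y$, with an energy estimate linear in the error of the metric. Section 4 deduces Theorem 1.3, Section 5 proves Theorem 1.4, and Section 6 gives the classification.

## 2. Preliminaries on Sobolev homeomorphisms.

In Sections 2–4, $\psi$, $E$ and $g$ are as in Theorem 1.3. Fix a metric $g_X$ on $X$ and put $\rho=1+|D\psi|\in L^4$, so that $\psi^*g\le\rho^2g_X$. The map $\psi$ is differentiable almost everywhere, its Jacobian $J$ is nonnegative, and $\psi_*(J\,dx)=dy$ [14]. Hence $\psi^{-1}$ has an invertible derivative at almost every point of $Y$.

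Embed $X$ and $Y$ in Euclidean spaces, with nearest point projections $\pi$. For a small vector $s$, the *translation* $T_s(p)=\pi(p+s)$ is a diffeomorphism. If $s$ is uniform in a ball of radius $t$, the law of $T_s(p)$ has density at most $Ct^{-4}$.

A *random $k$-cell* $Q$, for $k=1,2$, is a smooth family of $k$-cells in $Y$ with uniformly distributed parameters, almost all immersed, whose evaluation map is a submersion on the interior. It has *density at most $\theta$*, where $\theta:Y\to[0,\infty]$ is continuous, if its mean volume measure is at most $\theta\,dy$.

**Lemma 2.1.** *For any smooth metric on $X$ and any Borel function $\varphi\ge0$,*
$$\mathbf E\int_{\psi^{-1}Q}\varphi\,d\mathcal H^k\le\int_X\varphi\,(\theta\circ\psi)\,|D\psi|^{4-k}.$$

*Proof.* By a partition of unity and Fubini's theorem, we may assume that the cells are level sets of a submersion $u$ to $\mathbb R^{4-k}$. Apply the coarea formula to $u\circ\psi$. It is valid for continuous $W^{1,p}$ maps to $\mathbb R^m$ when $p>m$ [19, Theorem 1.1]. ∎

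By this lemma, the cells used below and their boundaries have preimages of finite measure for almost all parameters. We discard the other parameters without comment.

**Lemma 2.2.** *Give $X$ any smooth metric. Let $D\subset X$ be a topological closed disk with rectifiable boundary and $\mathcal H^2(D)<\infty$. There are smooth disks $h_n$ in $X$, with boundaries of bounded length, which converge uniformly to a monotone parametrization of $D$ and satisfy*
$$\limsup\int_{h_n}\varphi\,dA\le C\int_D\varphi\,d\mathcal H^2$$
*for all continuous $\varphi\ge0$, with $C$ absolute. In particular, the holonomy around $\partial D$ of a smooth connection with curvature $F$ is within $C\int_D|F|\,d\mathcal H^2$ of the identity.*

*Proof.* By [22, Theorem 1.2 and the discussion following it], there is a $W^{1,2}$ map $h$ of the closed unit disk onto $D$ which is a uniform limit of homeomorphisms and satisfies $\int(\varphi\circ h)|Dh|^2\le C\int_D\varphi\,d\mathcal H^2$.

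Let $h'$ be the Euclidean harmonic extension of its boundary values. Approximate $h'$ by its restrictions to smaller disks, whose boundary curves are no longer than $\partial D$. Approximate $h-h'$ by compactly supported smooth maps. Both approximations converge uniformly and in $W^{1,2}$. Add them and project to $X$.

The holonomy inequality is standard for smooth disks, and holonomy is continuous under uniform convergence of loops of bounded length. ∎

For preimages of immersed cells, the inequality follows by cutting along generic arcs.

**Definition 2.3.** A *dominating metric* on $X$ is a metric $G=\lambda^2G_0$ such that $G\ge\psi^*g$ almost everywhere, where $G_0$ is smooth and $\lambda$ is measurable and bounded away from zero. It has *excess at most $\tau>0$* if $\operatorname{Vol}(G)\le\operatorname{Vol}(g)+\tau$.

The instantons of $G$ are those of $G_0$. Let $dv$ be the volume form of $G$, and let $j$ be the Jacobian of $\psi$ relative to $G$. The singular values of $D\psi$ lie in $[j,1]$, and
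$$\psi_*(j\,dv)=dy,\qquad\int(1-j)\,dv\le\tau.\tag1$$

Let $E_1\to Y$ have the same rank and $c_1$ as $E$, and let $A$ be a smooth $PU(r)$-connection on $\psi^*E_1$. Measure its curvature $F$ with $G$, and set
$$\nu=\psi_*\big((1+|F|)\,dv\big)\ge dy.$$
Fix a connection on $\det E_1\cong\det E$, with curvature $\omega$. Along a smooth path in $Y$ with rectifiable preimage, the transport of $A$ lifts uniquely to a continuous unitary transport $U$ in $E_1$ with this determinant. Apply Lemmas 2.1 and 2.2 to $G_0$, noting that $|D\psi|_{G_0}\le\lambda$. For a random $2$-cell of density at most $\theta$ we obtain
$$\mathbf E\,\|U(\partial Q)-1\|\le C\int\theta\,d\nu.\tag2$$
Here and in Section 3, constants depend only on $(Y,g,E)$ unless otherwise indicated.

Finally, a connection has a *lattice field* $\operatorname{hol}(A,\Gamma)$ along any finite connected graph $\Gamma$ of rectifiable paths. It is the class of its edge transports in the metric space $L_\Gamma=PU(r)^{\text{edges}}/PU(r)^{\text{vertices}}$.

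## 3. Instantons for dominating metrics.

We first replace $A$ by a connection on $Y$ with bounded curvature. The model is Lipschitz truncation of functions [1] and of closed forms [24]. We borrow the approximate projections used for almost flat bundles [6] and the weights of [3]. For $\Lambda\ge1$ put
$$\Theta(\Lambda)=\Lambda^2\tau+\Lambda\int_{|F|>\Lambda}|F|\,dv .$$

**Lemma 3.1.** *There is $c_0>0$ with the following property. If $\Theta=\Theta(\Lambda)\le c_0$, there are an open set $B\subset Y$ with $\Lambda^2\operatorname{Vol}(B)\le C\Theta$, and smooth $PU(r)$-connections $A_n$ on bundles over $Y$ with the rank and $c_1$ of $E$, such that:*

*(i) $|F_{A_n}|\le C\Lambda$ everywhere.*

*(ii) $F_{A_n}(y)\to(\psi_*F)(y)$ up to conjugation, for almost every $y\notin B$.*

*(iii) Let $\Gamma$ be a graph of smooth embedded arcs in $Y$, and $\mathfrak B$ a ball of small vectors. For at least half of the $s\in\mathfrak B$, in measure, the $A_n$ can be chosen (depending on $s$) so that*
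$$\operatorname{dist}\big(\operatorname{hol}(A_n,T_s\Gamma),\operatorname{hol}(A,\psi^{-1}T_s\Gamma)\big)\le C(\Gamma,\mathfrak B)\,\Theta^{1/4}(\Lambda+\nu(Y)).$$

*Proof.* By (1), $\nu$ is at most $2\Lambda\,dy$ plus a measure of mass $2\Theta/\Lambda$. Let $B$ be the set where the maximal function of $\nu$ exceeds $4\Lambda$. The weak type inequality gives the bound on $\operatorname{Vol}(B)$.

*The net.* Put $\delta(y)=\delta_0+10^{-3}\operatorname{dist}(y,Y\setminus B)$, where $\delta_0=1/n$ and $n$ is large. Then $\delta\le C\Theta^{1/4}$, and $\epsilon=\Lambda\delta^2\le C\Theta^{1/2}$ is small.

Choose a maximal disjoint family of balls $B(y_i,\delta_i)$, where $\delta_i=\delta(y_i)$. Their triples cover $Y$. Call $i$ and $k$ neighbors if $d(y_i,y_k)\le100\max(\delta_i,\delta_k)$. Each index has boundedly many neighbors. Since $y_i$ is within $10^3\delta_i$ of $Y\setminus B$, we have $\nu(B(y_i,C\delta_i))\le C'\Lambda\delta_i^4$.

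Choose $z_i\in B(y_i,\delta_i)$ independently and uniformly, and let $U_{ik}$ be the transport along the geodesic from $z_k$ to $z_i$. The geodesic triangle on three neighbors has density at most $C\delta_i^{-2}$, supported in $B(y_i,C\delta_i)$. Put $\sigma=\psi_*(\rho^3dx)$. By (2), Lemma 2.1 and Markov's inequality, each of the inequalities
$$\|U_{hi}U_{ik}U_{kh}-1\|\le C\Lambda\delta_i^2,\qquad \operatorname{length}_{g_X}\psi^{-1}[z_i,z_k]\le C\delta_i^{-3}\sigma(B(y_i,C\delta_i))\tag3$$
fails with probability as small as we like, if the leading constant is large. Each involves only neighboring points. By the Lovász local lemma [2], they all hold for some choice of the $z_i$.

*The weights.* Take cutoffs $\chi_i$ equal to $1$ on $B(y_i,20\delta_i)$, supported in $B(y_i,30\delta_i)$, with $|d\chi_i|\le C/\delta_i$. At a point $y$, put $\xi_i=\exp_y^{-1}z_i$ and
$$Z(\zeta)=\sum\chi_i^2e^{\langle\zeta,\xi_i\rangle},\qquad \zeta\in T_yY.$$
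For every unit vector $e$, some $i$ has $\chi_i(y)=1$ and $\langle e,\xi_i\rangle\ge5\delta$. So $Z$ has a unique minimum $\zeta(y)=O(1/\delta)$, where its Hessian is at least $\delta^2/C$. By the implicit function theorem, $\zeta$ is smooth and $\nabla\zeta=O(\delta^{-2})$.

Set $\phi_i=\chi_ie^{\langle\zeta,\xi_i\rangle/2}Z^{-1/2}$ and $p_i=\phi_i^2$. Then $|d\phi_i|\le C/\delta$, $\sum p_i=1$ and $\sum p_i\xi_i=0$. Differentiating the last identity gives
$$\sum dp_i\otimes\xi_i=\operatorname{Id}+O(\delta^2).\tag4$$

*The connection.* Consider the Hermitian matrix $K(y)=(\phi_i\phi_kU_{ik})$ acting on $\bigoplus(E_1)_{z_i}$. Near a given point, fix an index $o$ with $\chi_o\neq0$, and identify the relevant fibers by the $U_{oi}$. Then $U_{ik}=1+a_{ik}$, with $a_{ik}=O(\epsilon)$ and $a_{ki}=a_{ik}^*=-a_{ik}+O(\epsilon^2)$.

Thus $K$ is within $O(\epsilon)$ of a projection of rank $r$. Its eigenvalues near $1$ define a global smooth subbundle, which inherits a unitary connection. By first order perturbation theory, this subbundle has a local unitary frame $\mathbf s$ with components
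$$\mathbf s_i=\phi_i\Big(1+\sum_kp_ka_{ik}\Big)+O(\epsilon^2),$$
where the error has derivative $O(\epsilon^2/\delta)$. The connection form $\mathbf s^*d\mathbf s$ is $O(\epsilon/\delta)$. The curvature is
$$d\mathbf s^*\wedge d\mathbf s+(\mathbf s^*d\mathbf s)^2=\sum_{i,k}a_{ik}\,dp_i\wedge dp_k+O(\epsilon^2/\delta^2).\tag5$$
Let $A_n$ be the associated $PU(r)$-connection. Then (i) holds.

Let $y\notin B$ be a point where $\psi^{-1}$ is differentiable and the maximal function of $\sigma$ is finite. Here $\delta=\delta_0$. By (3), the preimage of the loop $z_oz_iz_k$ has length $O(\delta_0)$. It is also uniformly $o(\delta_0)$-close to the image of that loop under $D\psi^{-1}(y)$. So the integrals $\oint x\wedge dx$ over the two curves differ by $o(\delta_0^2)$. Since $A$ is smooth,
$$a_{ik}=\tfrac12(\psi_*F+\omega/r)_y(\xi_i-\xi_o,\xi_k-\xi_o)+o(\delta_0^2).$$
Together with (4) and (5) this proves (ii). It also shows that, for large $n$, the trace of (5) is within $C\Theta^{1/2}$ of $\omega$ in $L^2$. Hence the subbundle has first Chern class $c_1(E)$ if $c_0$ is small.

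*The graph.* We may assume $\Theta$ small in terms of $\Gamma$. Put
$$R(p)=\int_{d(y,p)\le C\Theta^{1/4}}d(y,p)^{-3}\,d\nu(y).$$
Cut the edges of $T_s\Gamma$ into arcs $\gamma$ of length comparable to $\delta$. Choose each cut point $p$ so that $\delta R(p)$ is at most $C\int R$ over the adjacent arcs. Assign to each arc a nearby index $i$, using a common index at each vertex of the graph.

The cone from the random point $z_i$ over $\gamma$ has density at most $C\int_\gamma d(y,p)^{-3}dp$. The triangle $pz_iz_k$ at a cut point has density at most $Cd(y,p)^{-2}$. Both are supported within $C\delta$ of the arc. By (2), the holonomy errors of all these cones and triangles have total mean at most $C\int_{T_s\Gamma}R$.

Add to (3) one condition for each $i$: the errors assigned to $i$ have sum at most a large constant times its mean. The local lemma still applies. The transport $U$ along each edge is then the product of the successive $U_{ik}$, up to gauge and a total error $C\int R$. By the description of the frames $\mathbf s$, the same holds for $A_n$, with error $O(\epsilon)$ per arc and hence $C(\Gamma)\Lambda\Theta^{1/4}$ in all. Finally, the mean of $\int_{T_s\Gamma}R$ over $s$ is at most $C(\Gamma,\mathfrak B)\Theta^{1/4}\nu(Y)$, and Markov's inequality gives (iii). ∎

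Write $M=M(E,g)$, and let $k$ be the topological energy of $E$.

**Lemma 3.2.** *There are $\epsilon_1>0$ and $\Lambda_1\ge1$ with the following property. Let $A'$ be a smooth $PU(r)$-connection on a bundle $E'\to Y$ with the rank and $c_1$ of $E$. Suppose $\|F_{A'}^+\|^2\le\epsilon_1$ and $\|F_{A'}\|^2\le k+\epsilon_1$. Then $M\ne\emptyset$, $E'\cong E$, and*
$$\int_{|F_{A'}|>\Lambda_1}|F_{A'}|^2\le C\|F_{A'}^+\|^2 .$$

*Proof.* Consider a sequence of such connections with $\epsilon_1\to0$. By Sedlacek's theorem [25], a subsequence converges weakly in $W^{1,2}_{\rm loc}$ off a finite set, modulo gauge. The limit is anti-self-dual, so it extends over $Y$ [26], and its bundle has the same class $c_1\bmod r$ [25]. Its energy is at most $k$, so admissibility forces it to lie in $M$. Thus no energy is lost or concentrated. For small $\epsilon_1$ it follows that $M\neq\emptyset$, that $E'\cong E$, and that $A'$ has small energy on all balls of some fixed radius.

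On such a ball, take Uhlenbeck's gauge, in which the connection form $a$ is small in $W^{1,2}$ and $d^*a=0$. Let $\mathcal D=d^*+d^+$. Using a right inverse of $\mathcal D$ and the contraction principle, solve
$$\mathcal Db=F_{A'}^+-(a\wedge b+b\wedge a-b\wedge b)^+,\qquad\|b\|_{W^{1,2}}\le C\|F_{A'}^+\|.$$
Then $a-b$ is a small anti-self-dual connection in Coulomb gauge. Its curvature is uniformly bounded on the half ball, and differs from $F_{A'}$ by at most $C\|F^+_{A'}\|$ in $L^2$. Sum over a finite cover. ∎

The choice of truncation level in the next proof follows an idea of Lewis [17].

**Proposition 3.3.** *Put $\Lambda_0=2\Lambda_1$. Let $G$ be dominating, with excess at most $\tau$, and let $A$ be an instanton on $\psi^*E_1$, where $c_2(E_1)\le c_2(E)$. If $\tau$ is small, then:*

*(i) $M\neq\emptyset$ and $E_1\cong E$.*

*(ii) $\int_{|F|>\Lambda_0}|F|^2dv\le C\tau$.*

*(iii) Given $\Gamma$, $\mathfrak B$ and $\varepsilon>0$, suppose $\tau\le\tau(\Gamma,\mathfrak B,\varepsilon)$. Then for at least half of the $s\in\mathfrak B$, the field $\operatorname{hol}(A,\psi^{-1}T_s\Gamma)$ is within $\varepsilon$ of $\operatorname{hol}(A_Y,T_s\Gamma)$ for some $A_Y\in M$.*

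*Proof.* Suppose $\Theta=\Theta(\Lambda)\le c_0$, and apply Lemma 3.1. Let $X'=\{j>0\}\setminus\psi^{-1}B$. Almost everywhere on $X'$,
$$j|\psi_*F|\le|F|\le|\psi_*F|\le C\Lambda,\qquad|(\psi_*F)^+|\le(1-j)|\psi_*F|.$$
By (1) and bounded convergence, for large $n$,
$$\|F^+_{A_n}\|^2\le C\Theta,\qquad\Big|\,\|F_{A_n}\|^2-\int_{X'}|F|^2dv\,\Big|\le C\Theta .$$
After decreasing $c_0$, Lemma 3.2 applies, so $M\ne\emptyset$ and $\|F_{A_n}\|^2\ge k$. Since $\int_X|F|^2dv\le k$, we get $E_1\cong E$ and $\int_{X\setminus X'}|F|^2dv\le C\Theta$. The inequality of Lemma 3.2 and Fatou's lemma bound the integral over $X'\cap\{|F|>\Lambda_0\}$ in the same way. Thus
$$\mathcal E:=\int_{|F|>\Lambda_0}|F|^2dv\le C_0\Theta(\Lambda)\quad\text{whenever }\Theta(\Lambda)\le c_0 .$$

The sum of $\Lambda\int_{|F|>\Lambda}|F|\,dv$ over $\Lambda=2^i\Lambda_0$, $0\le i<N$, is at most $2\mathcal E$. So one of these levels satisfies
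$$\Theta(\Lambda)\le4^N\Lambda_0^2\tau+2\mathcal E/N.$$
Fix $N\ge\max(4k/c_0,4C_0)$. For small $\tau$ this level has $\Theta\le c_0$, which gives (i). It also gives $\mathcal E\le C\tau+\mathcal E/2$, which is (ii).

By (ii), $\Theta(\Lambda_0)\le C\tau$. At the level $\Lambda_0$, the $A_n$ have uniformly bounded curvature and $\|F^+_{A_n}\|^2\le C\tau$. By Uhlenbeck compactness [26], they are $C^0$-close to $M$ modulo gauge when $\tau$ is small. Since $\nu(Y)$ is bounded, (iii) follows from Lemma 3.1(iii). ∎

## 4. Restriction to surfaces.

In Proposition 3.3(iii), the good translates depend on $A$. To compare cohomology classes we need one surface that is good for every $A$. We obtain it by making $G$ conformally smooth on a tube of radius $\ell$. This costs excess $O(\ell^2)$, which is exactly what the linear estimate (ii) allows.

The *flux* of a connection through a face is the integral of the norm of its pulled back curvature. The following is familiar from lattice gauge theory [18].

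**Lemma 4.1.** *There is $\varepsilon_0>0$ with the following property. Let $\Gamma_0$ contain the $1$-skeleton of a triangulated closed oriented surface $\Sigma$. Let $\mathcal U\subset L_{\Gamma_0}$ be the open set of free orbits whose holonomy around each face is within $2\varepsilon_0$ of $1$. For each component $\Sigma_i$ there is a class in $H^2(\mathcal U;\mathbb Q)$ which pulls back to $\mu(\Sigma_i)$ for every compact family of connections with free lattice fields and flux at most $\varepsilon_0$ through each face.*

*Proof.* Extend the tautological bundle on $\mathcal U\times\Gamma_0$ over each face, using the shortest path from the face holonomy to $1$, and take the slant product. A connection of small flux gives another such path, by shrinking the face. Both paths stay in a small convex ball, so they are canonically homotopic and the two extensions are isomorphic. ∎

*Proof of Theorem 1.3.* In this proof $C$ may also depend on $(X,g_X)$, but not on the choices made below. For $\varphi\ge0$ on $X$, put
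$$\varphi_t(x)=t^{-4}\int_{B(x,t)}\varphi,\qquad\varphi^*=\sup_t\varphi_t,\qquad I_t\varphi=\int_0^t\varphi_u\,du .$$
The maximal and Hardy–Littlewood–Sobolev inequalities give $\|\varphi^*\|_2+\|I_1\varphi\|_4\le C\|\varphi\|_2$. Also $t\varphi_t\le16I_{2t}\varphi$.

*Step 1: a generic complex in $Y$.* Let $\Sigma$ be a disjoint union of surfaces, each embedded in $Y$, which generate $H_2(Y)$. Take successive subdivisions of a triangulation, with mesh tending to zero. Take also countably many embedded arcs between vertices, which connect the components and include a $C^1$-dense set of arcs between two fixed vertices. We call these arcs and all the $1$-simplices *edges*.

Translate everything by a small vector $s_0$. Write $e_s$ for the edge obtained by using $s_0+s$ instead, and $Q_{e,s}$ for the strip swept out by the $e_{us}$, $0\le u\le1$. For almost every $s_0$ the following hold.

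(a) $a=\int_{\psi^{-1}\Sigma}(\rho^2)^*$ is finite, and $\int_{\psi^{-1}\Sigma}((\rho^2-T)_+)^*\to0$ as $T\to\infty$.

(b) Each $c_e=\psi^{-1}e$ is rectifiable, and $\int_{c_e}I_t(\rho^2)\to0$ as $t\to0$.

(c) For $s$ uniform in the ball of radius $\eta=2^{-n}$, we have $\mathbf E\int_{\psi^{-1}Q_{e,s}}(\rho^2)^*\to0$ as $n\to\infty$.

Indeed, average over $s_0$ and use Lemma 2.1. The limits in (a) and (b) are monotone, and the averages in (c) are $O(\eta)$, hence summable.

Put $C_1=1+a+\int\rho^4$, and fix $a_0$ with $C_1a_0$ sufficiently small. Choose $T$ so that the second integral in (a) is at most $a_0$. Then choose a fine triangulation such that $T\,\mathcal H^2(\psi^{-1}\Delta)\le a_0$ for every face $\Delta$, and such that the instantons of $M$ have flux at most $\varepsilon_0$ through every face.

Holonomy along all the edges separates the points of $M$. It also has trivial stabilizer, because the holonomy groups are connected and irreducible. By compactness, the lattice fields of $M$ are free on some finite graph $\Gamma_0$ containing the $1$-skeleton. Moreover $M$ is the inverse limit of its images $M_\Gamma\subset L_\Gamma$, for $\Gamma\supset\Gamma_0$. By continuity of Čech cohomology, we can choose $\Gamma$ and $\varepsilon>0$ so that the $4\varepsilon$-neighborhood of $M_\Gamma$ maps into $\mathcal U$, and the classes corresponding to the $z_i$ vanish on it.

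*Step 2: a complex in $X$.* Fix $a_1>0$, small in terms of $\varepsilon$ and $C_1$. Choose $\eta$ so that the means in (c), summed over the edges of $\Gamma$, are at most $a_1$, and so that moving $\Gamma$ by $|s|\le\eta$ changes the lattice fields of $M$ by at most $\varepsilon$. By (b) and Lemma 2.1, choose $t$ so that
$$\sum_e\Big(\int_{c_e}I_{Ct}(\rho^2)+\mathbf E\int_{\psi^{-1}e_s}I_{Ct}(\rho^2)\Big)\le a_1 .\tag6$$

Parametrize $c_e$ by arclength. Uniformly close loops of bounded length cobound annuli of small area. So Lemma 2.2 gives a piecewise smooth map $S_0:\Sigma\cup\Gamma\to X$, homotopic to $\psi^{-1}$ on $\Sigma$, with these properties:

- Each edge is regular, has speed at most $2$, and is pointwise within $t$ of $c_e$.
- Each face has area at most $Ca_0/T$.
- $\int_{S_0}(\rho^2)_{Ct}\,dA\le Ca$ and $\int_{S_0}((\rho^2-T)_+)_{Ct}\,dA\le Ca_0$.

By general position, we may assume that $S_0$ embeds the triangles of some subdivision, and that their images overlap in area zero.

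Let $v_0,v$ be independent and uniform in the ball of radius $t$, and put $S=T_{v_0}S_0$. Join $S(e)$ to $\psi^{-1}e_s$ by the three successive homotopies
$$H^1=\pi\big((1-u)(S_0(e)+v_0)+u(c_e+v)\big),\qquad H^2=T_v\psi^{-1}Q_{e,s},\qquad H^3=T_{(1-u)v}\psi^{-1}e_s ,$$
where $0\le u\le1$. These agree at common vertices. The area elements of $H^1$ and $H^3$ are at most $Ct\,du$ times arclength. By (6) and the choice of $\eta$, the integral of $\rho^2$ over all the homotopies has mean at most $Ca_1$.

Let $\hat\rho\ge1$ be a smooth $L^4$-approximation to $\rho$, and put $\hat g=\hat\rho^2g_X$. Let $N_\ell$ be the $\hat g$-neighborhood of radius $\ell$ of the image of $S$. A given point lies in $N_\ell$ with probability at most $C(S_0,t)\ell^2$, and the mean area measure of $S$ has bounded density. So, for a close enough approximation,
$$\mathbf E\int_S|\hat\rho^2-\rho^2|\,dA\le a_0,\qquad\mathbf E\int_{N_\ell}|\hat\rho-\rho|^4\le\ell^2\quad\text{for all }\ell .$$
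For small $\ell$, the $\hat g$-volume of $N_\ell$ is at most $C\ell^2$ times the $\hat g$-area of $S$. By Markov's inequality and Fatou's lemma, we can therefore fix $v_0$ so that:

- Each face of $S$ has $\hat g$-area at most $Ca_0$.
- $\int_{N_\ell}\rho^4\le CC_1\ell^2$ along a sequence $\ell\to0$.
- The integral of $\rho^2$ over the homotopies has mean at most $Ca_1$ over $(s,v)$.

From now on only $\ell$ varies, and the $O$ and $o$ terms may depend on all previous choices.

Let $\Phi\,dx$ be the mean area measure of the homotopies, omitting the part $u\le\ell^{3/2}$ of $H^1$. The contribution of $H^2$ to $\Phi$ is bounded. That of $H^3$ lies in $L^2$, since its pairing with $\varphi\ge0$ is $O(\int\rho^3I_1\varphi)=O(\|\varphi\|_2)$. The slice of $H^1$ at time $u$ contributes mass $O(1)$ and density $O(u^{-3})$, hence $L^2$ norm $O(u^{-3/2})$. Therefore
$$\int\Phi\rho^2\le Ca_1,\qquad\int\Phi^2=O(\ell^{-3/2}).$$

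*Step 3: the metric.* Put $G=(1-b)\psi^*g+b\rho^2g_X$. Here $b=1$ on $N_\ell$. Elsewhere $b(x)\in[0,1]$ is the least number for which the density $m=dv/dx$ satisfies
$$m\ge\min\big(\rho^4,\ \ell^2(\rho^4+\Phi\rho^2)\big).$$
Then $\psi^*g\le G\le\rho^2g_X$, and
$$\operatorname{Vol}(G)-\operatorname{Vol}(g)\le CC_1\ell^2,\qquad\int\frac{\Phi^2\rho^4}{m}\,dx\le O(\ell^{-3/2})+Ca_1\ell^{-2}.\tag7$$

The eigenvalues of $G/\rho^2$ lie in $[\ell^4,1]$. Approximate $G/\rho^2$ almost everywhere by smooth metrics with the same bounds, equal to $g_X$ on $N_{\ell/2}$. Rescale each pointwise by the least factor that makes it dominate $G$. The resulting dominating metrics converge to $G$ almost everywhere and are at most $C(\ell)G$. By dominated convergence, a late one satisfies all the integral bounds above, with its largest eigenvalue in place of $\rho^2$. We rename it $G$.

*Step 4: the estimates.* Let $A$ be any $G$-instanton on $\psi^*E$. By Proposition 3.3(ii) and (7), its energy in $N_\ell$ is at most $CC_1\ell^2$. On $N_{\ell/2}$ it is anti-self-dual for $\hat g$. The small energy estimate [8] gives, for $x\in N_{\ell/4}$,
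$$|F|^2_{\hat g}(x)\le C\ell^{-4}\int_{B_{\hat g}(x,\ell/8)}|F|^2 .\tag8$$

Let $S^\circ$ be the set of points of $S(\Sigma)$ whose $\ell$-ball contains area at most $4\ell^2$ of $S(\Sigma)$. Integrating (8) gives $\int_{S^\circ}|F|_{\hat g}^2\le CC_1$. The rest of $S(\Sigma)$ has area $o(1)$, and the same integral over it is $O(1)$. By Cauchy–Schwarz, the flux through each face is at most
$$C(C_1a_0)^{1/2}+o(1)\le\varepsilon_0 .$$

By (8), $|F|_{\hat g}=O(1/\ell)$ on $N_{\ell/4}$, so the omitted part of $H^1$ has flux $O(\ell^{1/2})$. For the rest, use $|F|_{g_X}\le\rho^2|F|_G$, split at $|F|_G=\Lambda_0$, and apply Proposition 3.3(ii) and (7). The mean flux is at most
$$\int\Phi|F|_{g_X}dx\le\Lambda_0\int\Phi\rho^2+(C\tau)^{1/2}\Big(\int\frac{\Phi^2\rho^4}m\Big)^{1/2}\le Ca_1+C(C_1a_1)^{1/2}+o(1).$$
So with probability at least $3/4$, the lattice fields of $A$ along $S(\Gamma)$ and along the edges $\psi^{-1}e_s$ differ by at most $\varepsilon$. Combining this with Proposition 3.3(iii), we find that $\operatorname{hol}(A,S(\Gamma))$ is within $3\varepsilon$ of $M_\Gamma$.

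These bounds are uniform in $A$. Hence every $A$ is irreducible, and Lemma 4.1 gives $\mu(z_i)=0$ on the moduli space. Proposition 3.3(i) gives admissibility. It also settles the case $M=\emptyset$, for which Step 3 with $N_\ell=\emptyset$ and $\Phi=0$ suffices.

Finally, let $\alpha$ be the harmonic representative of $\kappa$. Then $\psi^*\alpha$ is a closed $L^2$ form representing $\psi^*\kappa$, and $\|\psi^*\alpha\|_G^2\le\|\alpha\|^2_g+\tau\sup|\alpha|^2$ by (1). Take for $g'$ a smooth metric conformal to $G$. ∎

## 5. Bundles of higher rank on elliptic surfaces.

Let $S$ and $w$ be as in Theorem 1.4, and put $d=w\cdot f$. The canonical class is $K=\chi f-F_1-F_2$. For a rank $r$ bundle $V$ put
$$e(V)=2rc_2-(r-1)c_1^2-(r^2-1)\chi.$$
A *suitable* polarization is one of the form $H+Nf$ with $N\gg0$. For such a polarization and bounded $e(V)$, semistability, stability, and stability on the general fiber are equivalent [4, §7.1]. Restriction to the general fiber shows that $H^0$ and $H^2$ of the trace-free endomorphisms vanish. So stable bundles are unobstructed and satisfy $e(V)\ge0$. The same holds on blowups of $S$.

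Let $D$ be an integral curve, and let $V'$ be the kernel of a surjection from $V$ to a torsion-free sheaf $Q$ of rank $q$ on $D$. Riemann–Roch gives
$$e(V')=e(V)+2(r\deg Q-q\deg V|_D)-q(r-q)D^2.\tag9$$

**Lemma 5.1.** *Let $r\ge5$. On a blowup of $S$ at distinct points, every stable $V$ with $e(V)=2$ is a pullback from $S$, twisted by a line bundle. In particular, $r$ divides its degree on each exceptional curve.*

*Proof.* Otherwise its restriction to some exceptional curve has summands of different degrees. Let $Q$ be the sum of those of least degree. Then $V'$ is stable on the general fiber, and (9) gives $e(V')\le2-q(r-q)<0$, a contradiction. ∎

**Lemma 5.2.** *On a smooth or nodal curve of genus one, let $V_1,\dots,V_h$ be pairwise nonisomorphic stable bundles of rank $r$ and degree $n$. Let $P$ be stable of rank $q$ and degree $b$, with $br-qn=1$. Choose nonzero maps $V_i\to P$. Their sum is injective with stable cokernel if $hr<q$, and surjective if $(h-1)r<q<hr$.*

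*Proof.* A fraction strictly between $n/r$ and $b/q$ has denominator at least $q+r$. Hence the image of $V_1$ is $P$ if $q<r$, and is a saturated copy of $V_1$ if $q>r$.

In the second case, every torsion-free quotient of $P'=P/V_1$ has slope greater than $b/q$. By the same remark, its slope is at least $(b-n)/(q-r)$. So $P'$ is stable, and its rank and degree satisfy the same relation. The other $V_i$ map nontrivially to $P'$ because $\operatorname{Hom}(V_i,V_1)=0$. Now use induction. ∎

*Proof of Theorem 1.4.* Take $0<a<r$ and $br-ad=1$. We use two results of Bridgeland [4, Theorems 1.1 and 1.2].

First, the moduli spaces of stable torsion-free sheaves with fiber degree prime to $r$ and $e\ge0$ are nonempty, smooth, projective and irreducible. For $e\le2$ they consist of bundles, since passing to the double dual lowers $e$ by a multiple of $2r$.

Second, the stable sheaves $P_y$ with $c_1=af$ and Euler characteristic $b$ form a relatively minimal elliptic surface $\hat S$. A universal sheaf $\mathcal P$ on $S\times_{\mathbb P^1}\hat S$ defines a derived equivalence $\mathsf F:D(\hat S)\to D(S)$.

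Taking determinants identifies $\hat S$ with $J^b(S)$. So $\hat S$ has the same $\chi$ and multiplicities as $S$ [10, I, §2]. Denote its fiber classes by $\hat f$ and $\hat F_i$.

Following Friedman's rank two construction [10, III], we modify a rigid bundle. Since $ad\equiv-1\bmod r$, there is a stable $V_0$ with $c_1=w+af$ and $e(V_0)=0$. By (9), it is stable on every reduced fiber. By stability, $P_y$ is a sheaf on a reduced fiber, of rank $am_i$ if that fiber is $F_i$.

Comparing slopes shows that $\operatorname{Hom}(V_0,P_y)=\mathbb C$ and that the higher Ext groups vanish. After twisting $\mathcal P$ by a line bundle from $\hat S$, we therefore have $\mathsf F(\mathcal O)=V_0$ and an exact sequence on $S\times\hat S$,
$$0\to\mathcal V\to V_0\boxtimes\mathcal O\to\mathcal P\to\mathcal C\to0 .$$
By Lemma 5.2, $\mathcal C$ is supported on the surfaces $F_i\times\hat F_i$.

To compute $\mathcal C$, drop the index $i$. Let $s,t$ be local equations of $F,\hat F$, and let $I=(s,t)$. Since $s$ kills $P_y$ for $y\in\hat F$, we have $s\mathcal P\subset t\mathcal P$. On $\mathcal P$, the element $t$ is a nonzerodivisor and $s^m$ is a unit times $t^m$. Hence $s\mathcal P=t\mathcal P$.

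It follows that $I^{h-1}\mathcal P/I^h\mathcal P$ is a bundle of rank $am$ on $F\times\hat F$. On $F\times\{y\}$, the corresponding graded piece of $V_0\boxtimes\mathcal O\to\mathcal P$ is a map
$$\bigoplus_{u=0}^{h-1}V_0|_F\otimes\mathcal O_F(-uF)\to P_y$$
with all components nonzero. For $h\le m$ the summands are nonisomorphic, because $\mathcal O_F(F)$ has order $m$, which is prime to $r$.

Let $n=\lfloor am/r\rfloor<m$. By Lemma 5.2, this map is a subbundle inclusion for $h\le n$ and is surjective for $h=n+1$. By Nakayama's lemma, the image of $V_0\boxtimes\mathcal O$ contains $I^n\mathcal P$. So $\mathcal C$ is filtered by bundles on $F\times\hat F$ of ranks $am-hr$, for $1\le h\le n$. Thus
$$\operatorname{ch}_2\mathcal C=\sum_in_i[F_i\times\hat F_i],\qquad n_i=\sum_{h\ge1}(am_i-hr)_+ .$$

The sheaves $\mathcal P$ and $\mathcal C$ have projective dimensions at most one and two, so $\mathcal V$ is locally free. Each $\mathcal V_y$ agrees with $V_0$ on the general fiber, and has $c_1=w$ and $e=2$. For general $y$ we have $\mathcal V_y=\mathsf F(I_y)$, which determines $y$. So $\mathcal V$ defines a birational morphism $\hat S\to M$, and we may compute on $\hat S$.

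Represent an even cohomology class by its rank $u$, first Chern class $c$ and Euler characteristic $n$. On either surface the Euler pairing is
$$\chi\big((u,c,n),(u',c',n')\big)=un'+u'n-c\cdot c'+u'\,c\cdot K-uu'\chi .$$
The cohomological transform from $S$ to $\hat S$ with kernel $\mathcal P$ preserves this pairing [15, Chapter 5]. Since $\mathsf F(\mathcal O)=V_0$, it sends the point class to $(0,a\hat f,r)$. It sends $\alpha\in H^2(S)$ to a class
$$\big(af\cdot\alpha,\ \hat\alpha,\ (w+af-\tfrac r2K)\cdot\alpha\big).$$
Pairing this with the image of the point class, and with itself, gives
$$\hat\alpha\cdot\hat f=rf\cdot\alpha,\qquad\hat\alpha^2=\alpha^2+2a(f\cdot\alpha)(w\cdot\alpha)+(2-\chi)a^2(f\cdot\alpha)^2 .$$

We have $c_1(\mathcal P)=a(f+\hat f)$. Hence $c_1(\mathcal V)=w-a\hat f$ and $\hat\alpha=\operatorname{ch}_2\mathcal P/\alpha-\frac a2(K\cdot\alpha)\hat f$. Therefore
$$\mu(\alpha)=\Big(\frac{c_1(\mathcal V)^2}{2r}-\operatorname{ch}_2\mathcal V\Big)\Big/\alpha=\hat\alpha+a\Big(\frac{K\cdot\alpha}2-\frac{w\cdot\alpha}r\Big)\hat f-\sum n_i(F_i\cdot\alpha)\hat F_i .$$
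Squaring, and substituting for $K$, we get
$$\mu(\alpha)^2=\alpha^2+\chi\,a(r-a)(f\cdot\alpha)^2-\sum_i\big(am_i(r-am_i)+2rn_i\big)(F_i\cdot\alpha)^2 .$$
The identity $x(r-x)+2r\sum_{h\ge1}(x-hr)_+=\beta(x)$, valid for integers $x\ge0$, finishes the proof. ∎

## 6. Donaldson polynomials and the main theorems.

Let $r\ge5$ be a prime, and let $E$ have $c_1\not\equiv0\bmod r$ and expected real dimension four. We recall Kronheimer's construction [16]; see also [7, §2.1].

For an admissible metric, a small generic holonomy perturbation gives a compact oriented moduli space inside any prescribed neighborhood of the unperturbed one. Integrating $\mu(\alpha)^2$ over it gives a quadratic form $\gamma_E$. The spaces with smaller $c_2$ have expected dimension at most $4-4r$, so they are empty along generic perturbed paths. Hence two admissible metrics give the same $\gamma_E$ if they are joined by a path with no reducible instantons of energy at most $k$. Such a path always exists when $b_2^+>1$.

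Consider a blowup $\tilde S$. Write $f=m_1m_2\kappa$ with $\kappa$ primitive, and let $q$ be the intersection form of $S$. Suppose that $m_1m_2$ and $\delta=w\cdot\kappa$ are prime to $r$, where $w=c_1(E)$. Only $w\bmod r$ matters, so we may take $w$ to be a multiple of a class of degree one on $\kappa$. By the proof of [10, I, Proposition 2.2], we can deform $\tilde S$ so that $w$ is algebraic and Section 5 applies.

Kähler metrics in a suitable class are then admissible, and their instantons are the stable bundles [8]. By Lemma 5.1, the moduli space is empty unless $w$ vanishes mod $r$ on the exceptional curves. In that case it is a connected smooth surface, and Theorem 1.4 gives
$$\pm\gamma_E=q+C_S(\delta)\,\kappa^2,\qquad C_S=\chi B_{m_1m_2}-B_{m_1}-B_{m_2},\qquad B_n(\delta)=n^2\beta\big((n\delta)^{-1}\big),\tag{10}$$
with inverses taken mod $r$.

**Lemma 6.1.** *If a finite sum $\sum c_nB_n(\delta)$ vanishes for all large primes $r$ and all $\delta\not\equiv0$, then every $c_n$ is zero.*

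*Proof.* Let $P$ be a common multiple of the indices. Let $b$ be the function of period one which equals $x(1-x)$ on $[0,1]$. Putting $\delta^{-1}=Pu$ gives $\sum c_nn^2\,b(Px/n)=0$ at $x=u/r$, and hence for all real $x$. If $n$ is the least index with $c_n\ne0$, its term is the only one with a corner at $x=n/P$. This is a contradiction. ∎

For $p_g=0$ we need a substitute for the suitable chamber of [10].

**Lemma 6.2.** *For sufficiently small $c=c(E)>0$, all admissible metrics on $\tilde S$ with $\|\kappa\|<c$ give the polynomial (10).*

*Proof.* A reducible instanton, with a summand $E'$ of rank $0<r'<r$, gives a class $\xi=rc_1(E')-r'w$. Its norm is bounded in terms of $k$ and $r$, and $\xi\cdot\kappa\not\equiv0\bmod r$. So $1\le\|\xi\|\,\|\kappa\|$, which is impossible for small $c$. For Kähler metrics in the class $H+Nf$,
$$\|\kappa\|^2=2(\kappa\cdot H)^2/(H+Nf)^2\to0.$$
It remains to connect any two metrics $g_0,g_1$ with $\|\kappa\|<c$ through such metrics.

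The harmonic representative of $\kappa$ for $g_i$ is exact near a smooth fiber. Cut off a primitive with a logarithmic cutoff. This gives a representative, still of norm less than $c$, which vanishes on a thin tube around the fiber. We may now change $g_i$ freely inside the tube.

Make both metrics equal, on a smaller tube, to one product metric in which the fiber has very small area. A multiple of the Thom form then represents $\kappa$, is supported in the smaller tube, and has norm less than $c$. Finally, join the two metrics linearly. ∎

We now prove the main theorem. Both $\tilde S$ and $\tilde S'$ have negative signature, so $\psi$ preserves orientation. Comparing $b_2^+$ and $b_2^-$ gives $p_g(S)=p_g(S')$ and $l=l'$. We use $\psi$ to identify the cohomology groups.

**Theorem 6.3.** *If $p_g>0$, then $m_1=m_1'$ and $m_2=m_2'$.*

*Proof.* Let $L$ and $L'$ be the unimodular sublattices pulled back from $S$ and $S'$. Both have rank $12\chi-2\ge10$. For a large prime $r$, call $w\in L$ *allowed* if $w^2\equiv2-\chi\bmod r$ and both $w\cdot\kappa$ and $w\cdot\kappa'$ are prime to $r$. The congruence says that some $E$ with $c_1=w$ has expected complex dimension two.

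On an affine subspace of $L/rL$ of codimension at most three, the quadratic form has rank at least four, so it takes every value. Thus we can satisfy the congruence after prescribing any three compatible linear conditions. Also $\kappa'$ is nonzero on $L$, since $L^\perp$ is negative definite.

Suppose that an exceptional class $e'$ of $\tilde S'$ is nonzero on $L$. Choose an allowed $w$ with $w\cdot e'\not\equiv0\bmod r$. The moduli space on $\tilde S'$ is empty, so Theorem 1.3 gives $\gamma_E(\tilde S)=0$. This contradicts (10). Hence $L\subset L'$, and so $L=L'$.

Now let $w$ be any allowed class. The moduli space on $\tilde S'$ is a connected closed $4$-manifold. So $\mu(z)$ vanishes on it whenever $z\in\operatorname{Sym}^2H_2$ lies in the kernel of $\gamma_E(\tilde S')$. Apply Theorem 1.3 to a basis of this kernel. We find that $\gamma_E(\tilde S)$ is a rational multiple of $\gamma_E(\tilde S')$. Since $q$ has rank greater than two, (10) gives
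$$C_S(w\cdot\kappa)\,\kappa^2=C_{S'}(w\cdot\kappa')\,\kappa'^2 .$$

For each $\delta\not\equiv0$ there is an allowed $w$ with $w\cdot\kappa\equiv\delta$ and $w\cdot\kappa'\equiv\pm\delta$. The functions $B_n$ are even. So $C_S(\delta)=C_{S'}(\delta)$, both sides being zero if $\kappa'\neq\pm\kappa$. By Lemma 6.1, the formal sum
$$\chi[m_1m_2]-[m_1]-[m_2]$$
is the same for $S$ and $S'$. Here $\chi\ge2$. If $m_1m_2>1$, the largest integer occurring in the sum is $m_1m_2$, and the smallest is $m_1$. Otherwise no integer greater than one occurs. ∎

**Theorem 6.4.** *If $p_g=0$ and $\psi^*\kappa'=\pm\kappa$, then either both surfaces are rational or $m_1=m_1'$ and $m_2=m_2'$.*

*Proof.* For each $E$, choose the suitable Kähler metric on $\tilde S'$ with $\|\kappa\|<c(E)$. The last clause of Theorem 1.3 gives the same inequality on $\tilde S$. By Lemma 6.2, the metric on $\tilde S$ computes (10), so the preceding proof applies.

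Thus $[m_1m_2]-[m_1]-[m_2]$ is the same for both surfaces. It equals $-[1]$ exactly when $m_1=1$, and otherwise it determines $m_1$ and $m_2$. ∎

**Corollary 6.5.** *Two possibly blown up elliptic surfaces with nontrivial finite cyclic fundamental group are deformation equivalent if and only if there is a $W^{1,4}$ homeomorphism from one to the other.*

*Proof.* Deformation equivalent surfaces are diffeomorphic. Conversely, the group has order $n=\gcd(m_1,m_2)$. The universal cover is a possibly blown up elliptic surface with multiplicities $m_i/n$ and geometric genus $n\chi-1>0$ [12]. Lift the homeomorphism and apply Theorem 6.3. The multiplicities agree, as do $\chi$ and the number of blowups, and these determine the deformation type [12]. ∎

## References.

1. E. Acerbi and N. Fusco, *Semicontinuity problems in the calculus of variations*, Arch. Rational Mech. Anal. 86 (1984).
2. N. Alon and J. Spencer, *The Probabilistic Method*, Wiley, Chapter 5.
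3. M. Arroyo and M. Ortiz, *Local maximum-entropy approximation schemes*, Internat. J. Numer. Methods Engrg. 65 (2006).
4. T. Bridgeland, *Fourier–Mukai transforms for elliptic surfaces*, J. reine angew. Math. 498 (1998).
5. R. Brussee, *The canonical class and the $C^\infty$ properties of Kähler surfaces*, New York J. Math. 2 (1996).
6. A. Connes, M. Gromov and H. Moscovici, *Conjecture de Novikov et fibrés presque plats*, C. R. Acad. Sci. Paris 310 (1990).
7. A. Daemi and Y. Xie, *Sutured manifolds and polynomial invariants from higher rank bundles*, Geom. Topol. 24 (2020).
8. S. Donaldson and P. Kronheimer, *The Geometry of Four-Manifolds*, Oxford, 1990.
9. S. Donaldson and D. Sullivan, *Quasiconformal 4-manifolds*, Acta Math. 163 (1989).
10. R. Friedman, *Vector bundles and $SO(3)$-invariants for elliptic surfaces* I, II, III, arXiv preprints (1993); J. Amer. Math. Soc. 8 (1995).
11. R. Friedman and J. Morgan, *On the diffeomorphism types of certain algebraic surfaces* I, J. Differential Geom. 27 (1988).
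12. R. Friedman and J. Morgan, *Smooth Four-Manifolds and Complex Surfaces*, Springer, 1994.
13. R. Friedman and J. Morgan, *Algebraic surfaces and Seiberg–Witten invariants*, J. Algebraic Geom. 6 (1997).
14. S. Hencl and P. Koskela, *Lectures on Mappings of Finite Distortion*, Springer, 2014.
15. D. Huybrechts, *Fourier–Mukai Transforms in Algebraic Geometry*, Oxford, 2006.
16. P. Kronheimer, *Four-manifold invariants from higher-rank bundles*, J. Differential Geom. 70 (2005).
17. J. Lewis, *On very weak solutions of certain elliptic systems*, Comm. Partial Differential Equations 18 (1993).
18. M. Lüscher, *Topology of lattice gauge fields*, Comm. Math. Phys. 85 (1982).
19. J. Malý, D. Swanson and W. Ziemer, *The co-area formula for Sobolev mappings*, Trans. Amer. Math. Soc. 355 (2003).
20. M. Mariño and G. Moore, *The Donaldson–Witten function for gauge groups of rank larger than one*, Comm. Math. Phys. 199 (1998).
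21. J. Morgan and T. Mrowka, *On the diffeomorphism classification of regular elliptic surfaces*, Internat. Math. Res. Notices (1993).
22. D. Ntalampekos and M. Romney, *Polyhedral approximation and uniformization for non-length surfaces*, arXiv:2206.01128.
23. H. Pugh, *The vanishing of the first Chern class for simply connected complex surfaces is a quasiconformal invariant*, thesis, Stony Brook, 2018.
24. S. Schiffer, *$L^\infty$-truncation of closed differential forms*, Calc. Var. Partial Differential Equations 61 (2022).
25. S. Sedlacek, *A direct method for minimizing the Yang–Mills functional over 4-manifolds*, Comm. Math. Phys. 86 (1982).
26. K. Uhlenbeck, *Removable singularities in Yang–Mills fields* and *Connections with $L^p$ bounds on curvature*, Comm. Math. Phys. 83 (1982).
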